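\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\textbf{Continuous Breuer-Major theorem: tightness beyond square integrability}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Let $Y$ be a stationary Gaussian process with standard normal marginals and covariance
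$\rho\in L^d(\R)$, and let $f$ have Hermite rank at least $d$. Campese, Nourdin and Nualart proved
that $Z_\e=\sqrt\e\int_0^{\cdot/\e}f(Y(s))ds$ converges in $C(\R_+)$ to a Brownian motion
$\sigma W$ when $f$ has a Gaussian moment of order $p>2$, and Milesis and Zheng recently reached
$p=2$. We dispense with square integrability and give a necessary and sufficient condition. As soon
as the series defining $\sigma^2$ converges, functional convergence holds if and only if the
oscillations of the integral over time intervals of length one are negligible.

The latter condition is automatic when the negative part of $f$ is square-integrable, and also when
$Y$ is a fractional Gaussian noise. In contrast, it fails for some $f$ whenever $Y$ is mean-square
differentiable. We deduce that the optimal moment condition in the continuous Breuer-Major theorem is
the integrability of $f^2/\sqrt{\log(e+|f|)}$.
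}

\section{Introduction and statement of the main results}

Let $Y=(Y(t))_{t\ge0}$ be a measurable, centered and stationary Gaussian process. Throughout, its
covariance function $\rho$ is continuous and satisfies
\begin{equation}\label{rho}
\rho(0)=1,\qquad \int_\R|\rho(s)|^d ds<\infty
\end{equation}
for some integer $d\ge1$. Write $\gamma$ for the standard Gaussian measure, and $\cE$ for the space
of functions $f$ such that $\int|f(x)|e^{\eta|x|}\gamma(dx)<\infty$ for some $\eta>0$. This space
contains $L^p(\gamma)$ for every $p>1$. Its only role is to ensure that the Hermite coefficients
$c_q=\frac1{q!}\int fH_q\,d\gamma$ exist and determine $f$; they do because the Fourier transform of
$f\gamma$ is analytic in a strip. We say that $f$ has Hermite rank at least $d$ if
$c_0=\dots=c_{d-1}=0$. Set
\[
S_t=S_t(f)=\int_0^tf(Y(s))ds,\qquad Z_\e(t)=\sqrt\e\,S_{t/\e},\qquad
\sigma^2=\sum_{q\ge d}q!\,c_q^2\int_\R\rho(s)^qds.
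\]
The terms of this series are nonnegative, so that $\sigma^2\in[0,\infty]$.

When $f\in L^2(\gamma)$ has rank at least $d$, the Breuer-Major theorem \cite{BM,BH02} gives the
convergence of the finite-dimensional distributions (f.d.d.) of $Z_\e$ to those of $\sigma W$, with
$W$ a standard Brownian motion. Convergence in law in $C(\R_+)$, which we denote by $\Rightarrow$,
was first obtained by Chambers and Slud \cite{CS} and Ben Hariz \cite{BH02} under conditions on the
coefficients $c_q$. Campese, Nourdin and Nualart \cite[Theorem 1.1]{CNN} proved it for
$f\in L^p(\gamma)$, $p>2$; see \cite{NN} for discrete time. After partial results by Mansanarez, Poly
and Zheng \cite{MPZ}, the case $p=2$ was settled by Milesis and Zheng \cite{MZ} in discrete and
continuous time. Ben Hariz \cite{BH26} gave another proof in discrete time.

For sequences one cannot go further, as the independent case shows. Is $L^2(\gamma)$ also the right
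space in continuous time? Here $\int_\R|\rho|^q=O(q^{-1/2})$ for every $\rho$ satisfying \eqref{rho},
so $\sigma^2$ is finite for many functions that are not square-integrable. The most one could hope for
is that $Z_\e\Rightarrow\sigma W$ whenever this statement makes sense, that is, whenever
$\sigma^2<\infty$. We will see that this is true along integer times, and that the only possible
obstruction lies between them. Let $\widehat Z_\e$ be the piecewise linear process that agrees with
$Z_\e$ at the multiples of $\e$, and consider the condition
\begin{equation}\label{O}
\frac{\osc(T)}{\sqrt T}\xrightarrow[T\to\infty]{\PP}0,\qquad\text{where }
\osc(T)=\sup\{|S_t-S_s|:\ 0\le s\le t\le T,\ t-s\le1\}.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{rho}, and let $f\in\cE$ have Hermite rank at least $d$.
\begin{enumerate}
\item If $\sigma^2<\infty$, then, with a constant $C$ depending only on $\rho$ and $d$,
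\begin{equation}\label{max}
\E\Big[\max_{m=1,\dots,n}S_m^2\Big]\le Cn\sum_{q\ge d}q!\,c_q^2\int_0^1|\rho(s)|^qds<\infty,
\qquad n\ge1.
\end{equation}
Moreover $\widehat Z_\e\Rightarrow\sigma W$, and the f.d.d.\ of $Z_\e$ converge to those of $\sigma W$.
\item The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\sigma^2<\infty$ and $Z_\e\Rightarrow\sigma W$;
\item[(b)] $\sigma^2<\infty$ and \eqref{O} holds;
\item[(c)] $(Z_\e)_{\e\le1}$ is tight in $C(\R_+)$, and $\sup_{\e\le1}\E|Z_\e(1)|^p<\infty$ for some
$p>1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The maximal inequality of \cite{MZ} has $\sum q!c_q^2$ in place of the series in \eqref{max}. The form
of criterion (b) is familiar from the work of Glynn and Whitt \cite{GW} on regenerative processes, and
the asymptotic variance plays a similar part in the theorem of Kipnis and Varadhan \cite{KV} on
reversible Markov processes. Under \eqref{rho}, however, $Y$ may be determined by its restriction to an
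arbitrarily short interval. Central limit theorems for particular singular functionals, such as local
times, are classical; see \cite{Kratz}.

In most cases of interest there is no need to check \eqref{O}. Write $\cF_t=\sigma(Y(s):0\le s\le t)$.

\begin{theorem}\label{thm2}
Assume \eqref{rho}, and let $f\in\cE$ have Hermite rank at least $d$. Then $\sigma^2<\infty$ and
$Z_\e\Rightarrow\sigma W$ in each of the following situations.
\begin{enumerate}
\item The random variable $\int_0^1|f(Y(s))|ds$ is square-integrable.
\item $\sigma^2<\infty$, and the positive or the negative part of $f$ belongs to $L^2(\gamma)$.
\item For some $\alpha\in(0,2]$ and $c>0$, one has $1-\rho(h)\ge ch^\alpha$ on $[0,1]$ and
\begin{equation}\label{orlicz}
\int_\R\frac{f^2}{\log^{1/\alpha}(e+|f|)}\,d\gamma<\infty .
\end{equation}
For $\alpha=2$, the assumption on $\rho$ always holds.
\item $\sigma^2<\infty$ and, for some $\alpha\in(0,2)$, $c,C>0$ and all $0\le t<s\le1$,
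\begin{equation}\label{lnd}
1-\rho(s-t)\le C(s-t)^\alpha,\qquad \Var(Y(s)\,|\,\cF_t)\ge c(s-t)^\alpha .
\end{equation}
\end{enumerate}
\end{theorem}

For instance, $\E|Y(0)Y(h)|^{-\beta}\le Ch^{-\beta}$ for $h\le1$ and $0<\beta<1$, as one sees by
conditioning on $Y(0)$. If $\rho\in L^2(\R)$, point 1 thus applies to the centered version of
$|x|^{-\beta}$ for all $\beta<1$, whereas square integrability requires $\beta<1/2$. Condition
\eqref{lnd} holds for the Ornstein-Uhlenbeck process. It also holds, with $\alpha=2H$, for the
fractional Gaussian noise $Y(t)=B(t+1)-B(t)$ of index $H$ that motivated \cite{CNN}, by the local
nondeterminism of the fractional Brownian motion $B$ \cite{Pitt}. For these processes, under
\eqref{rho}, the finiteness of $\sigma^2$ is all that is needed.

Our last result shows that \eqref{orlicz} cannot be weakened, and that \eqref{O} cannot be removed from
Theorem \ref{thm1}.

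\begin{theorem}\label{thm3}
Assume \eqref{rho} and $1-\rho(h)=O(|h|^\alpha)$ for some $\alpha\in(0,2]$. Let $\Psi:\R_+\to\R_+$ be
nondecreasing, with $\Psi(x)=o(x^2\log^{-1/\alpha}x)$ as $x\to\infty$.
\begin{enumerate}
\item There is $f\in\cE$ of Hermite rank at least $d$ with $\int\Psi(|f|)d\gamma<\infty$ and
$\sigma^2=\infty$.
\item If $\alpha=2$, there is also $f\in\cE$ of Hermite rank at least $d$ with
$\int\Psi(|f|)d\gamma<\infty$ and $\sigma^2<\infty$, such that the f.d.d.\ of $Z_\e$ converge to those
of $\sigma W$ but $(Z_\e)_{\e\le1}$ is not tight.
\end{enumerate}
\end{theorem}

Point 2 should be distinguished from the counterexample in \cite{CS} which, as pointed out in
\cite{MPZ,MZ}, involves a functional of the whole path rather than a function of $Y(s)$. We do not know
whether the moment bound in (c) can be omitted, and we do not consider the non-stationary processes of
\cite{CNN}.

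Let us comment on the proof of \eqref{max}. Its outer layer is the scheme used in \cite{MZ}: truncate
while preserving the Hermite rank, pass to well-separated indices, and bound a mixed fourth moment of
adjacent blocks. In \cite{MZ} the integral is treated as an average of sums over lattices, a step that
requires $f\in L^2(\gamma)$. We have to keep the cancellations inside each unit interval. To this end we
write $Y=aU+bV$, with $U$ smooth and independent of $V$. Averaging over $V$ captures the local
cancellations, while the smoothness of $U$ lets us decouple distant intervals conditionally on $V$. The
chaining is also carried out conditionally on $V$, with random weights of which only the first moment is
needed.

Section \ref{sec2} fixes notation and lists the known results we use. Theorems \ref{thm1}, \ref{thm2}
and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, with three technical lemmas
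postponed to Section \ref{sec6}. The letters $c$ and $C$ stand for positive constants, not necessarily
the same at each occurrence.

\section{Preliminaries}\label{sec2}

\subsection{Elements of Gaussian analysis}

Let $J_q$ be the projection on the $q$th Wiener chaos, and $P_t=e^{tL}$ the Ornstein-Uhlenbeck
semigroup, either on $\Omega$ or on $(\R,\gamma)$. We use Nelson's hypercontractivity theorem (see
\cite[Section 2.8]{NP}) in the forms
\begin{equation}\label{hyp}
\|J_qF\|_4\le3^{q/2}\|J_qF\|_2,\qquad \|J_qF\|_2\le(p-1)^{-q/2}\|F\|_p\quad(1<p\le2),
\end{equation}
and $\E|g_1(Y(0))g_2(Y(h))|\le\|g_1\|_2\|g_2\|_{1+\rho(h)^2}$. By H\"older's inequality, the last bound
gives
\begin{equation}\label{hyp2}
\E|g_1(Y(0))g_2(Y(h))|\le\|g_1\|_2\|g_2\|_2\,\gamma(g_2\ne0)^{(1-\rho(h)^2)/4}.
\end{equation}
By a theorem of Stein \cite[Chapter III]{Stein}, a symmetric Markov semigroup is bounded and analytic in
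a sector on $L^p$, $1<p<\infty$. Thus $\|LP_t\|_{p\to p}\le K/t$ for some $K=K(p)\ge1$, and consequently
\begin{equation}\label{stein}
\|L^mP_tF\|_p\le(Km/t)^m\|F\|_p,\qquad t>0,\ m\ge0.
\end{equation}

\subsection{The norm associated with $\rho$}

A covariance satisfying \eqref{rho} is uniformly continuous, so it vanishes at infinity. In particular
$|\rho|$ is not periodic and the spectral measure is not $\delta_0$. It follows that
\begin{equation}\label{nondeg}
\sup_{|h|\ge\delta}|\rho(h)|<1\quad(\delta>0),\qquad 1-|\rho(h)|\ge ch^2\quad(|h|\le1).
\end{equation}
For $f\in\cE$, of any rank, define
\[
\tau_q=\int_0^1|\rho(h)|^qdh,\qquad \|f\|_\rho^2=\sum_{q\ge0}q!\,c_q^2\,\tau_q .
\]
Continuity gives $\tau_q^{1/q}\to1$, whereas $\int_{|h|>\delta}|\rho|^q$ decays geometrically. Hence,
for every $\delta>0$, as $q\to\infty$,
\begin{equation}\label{equiv}
\int_\R\rho^q\sim\int_\R|\rho|^q\sim\int_{-\delta}^\delta|\rho|^q\sim
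\int_0^1\!\!\int_0^1\rho(s-t)^qdsdt\sim2\tau_q .
\end{equation}
A linear change of time therefore turns $\|\cdot\|_\rho$ into an equivalent norm. It affects neither
\eqref{O} nor the finiteness of $\sigma^2$.

\begin{lemma}\label{lemnorm}
Let $f\in\cE$. If $S_t(f)\in L^p(\Omega)$ for some $p>1$, then $J_qS_t(f)=c_qS_t(H_q)$. One has
$S_1(f)\in L^2(\Omega)$ if and only if $\|f\|_\rho<\infty$, and then $S_t(f)=\sum_qc_qS_t(H_q)$ in
$L^2(\Omega)$ for all $t$. If $f$ has rank at least $d$, this is also equivalent to $\sigma^2<\infty$,
and
\begin{equation}\label{var}
\E(S_t-S_s)^2\le C|t-s|\,\|f\|_\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a polynomial in finitely many values of $Y$ that lies in the $q$th chaos. Then $\E[G|Y(s)]$
is a multiple of $H_q(Y(s))$, so $\E[S_t(f)G]=c_q\E[S_t(H_q)G]$. This proves the first claim. If
$S_1(f)\in L^2(\Omega)$, Bessel's inequality and \eqref{equiv} then give $\|f\|_\rho<\infty$.

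Conversely, let $\|f\|_\rho<\infty$. By \eqref{equiv}, $\sum c_qS_t(H_q)$ converges in $L^2(\Omega)$.
Since $\tau_q^{1/q}\to1$, the series $\sum e^{-qu}c_qH_q$ converges in $L^2(\gamma)$ for $u>0$. Its sum
is $P_uf$, which belongs to $\cE$ and has the same coefficients. Thus
$S_t(P_uf)=\sum e^{-qu}c_qS_t(H_q)$, and we let $u\to0$, using $P_uf\to f$ in $L^1(\gamma)$. The last
assertions follow from this expansion and \eqref{equiv}.
\end{proof}

\subsection{The Chentsov-Billingsley inequality}

For a finite sequence $\xi=(\xi_k)$ write $\xi_I=\sum_{k\in I}\xi_k$, and let $\cL(\xi)$ be the maximum
of $|\xi_I|\wedge|\xi_J|$ over all pairs of adjacent disjoint intervals of indices $I,J$. The map $\cL$
is $1$-Lipschitz for the $\ell^1$ norm, and
\begin{equation}\label{ML}
\max_m\Big|\sum_{k\le m}\xi_k\Big|\le\cL(\xi)+\Big|\sum_k\xi_k\Big| .
\end{equation}
The next statement is a special case of \cite[Theorem 10.1]{Bil}.

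\begin{lemma}\label{bil}
Let $\beta>1$ and $u_k\ge0$. If $\E[\xi_I^2\xi_J^2]\le(\sum_{k\in I\cup J}u_k)^\beta$ for all such pairs
$I,J$, then $\PP(\cL(\xi)\ge x)\le C_\beta\,x^{-4}(\sum_ku_k)^\beta$ for all $x>0$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

By Lemma \ref{lemnorm}, it is enough to prove \eqref{max} for a polynomial $f$ of rank at least $d$.
This is done in Sections \ref{s31}--\ref{s33}, where the constants depend only on $\rho$ and $d$.

\subsection{Splitting the process}\label{s31}

Let $\nu$ be the spectral measure of $Y$. Choose an even function $\chi\in C_c^\infty(\R)$ with
$0\le\chi\le9/10$ and $a^2:=\int\chi\,d\nu\ge3/4$, and put $b^2=1-a^2$. We may assume that
\[
Y=aU+bV,
\]
where $U$ and $V$ are independent measurable stationary Gaussian processes with spectral measures
$\chi\nu/a^2$ and $(1-\chi)\nu/b^2$. Both have unit variance, and $U$ has $C^\infty$ paths. The
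covariance $\rho_U$ is the convolution of $\rho$ with a Schwartz function. Hence $\rho_U$, all its
derivatives, and $\rho_V=(\rho-a^2\rho_U)/b^2$ belong to $L^d(\R)$. In particular $\rho_U$ and $\rho_V$
satisfy \eqref{nondeg} and, by the Sobolev inequality on intervals,
\begin{equation}\label{r}
r(k):=2^{-|k|}+\max_{0\le j\le6}\ \sup_{|t-k|\le1}|\rho_U^{(j)}(t)|
\qquad\text{satisfies}\qquad\sum_{k\in\mathbb Z}r(k)^d<\infty .
\end{equation}
Slowing down time by an integer factor only refines the grid in \eqref{max}. We may therefore also
assume that $\rho_U,\rho_V\ge1/2$ on $[0,1]$.

Set $D=4d$ and write
\[
f(au+bv)=\sum_{q\ge d}\sum_{i=0}^qc_q\binom qia^ib^{q-i}H_i(u)H_{q-i}(v)=\ell(u,v)+\varphi(u,v),
\]
where $\ell$ collects the terms with $i<D$ and $\varphi$ those with $i\ge D$. Evaluated along $(U,V)$,
distinct terms are orthogonal processes, and the term $(q,i)$ has covariance function
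\begin{equation}\label{cov}
q!\,c_q^2\binom qi(a^2\rho_U)^i(b^2\rho_V)^{q-i}.
\end{equation}
For $i<D$, its modulus is at most $Cq!c_q^2q^D4^{-q}(|\rho_U|\vee|\rho_V|)^d$. From \eqref{hyp}, the
Cauchy-Schwarz inequality and $\tau_q^{1/q}\to1$, we get
\[
\Big\|\int_s^t\ell(U(x),V(x))dx\Big\|_4\le C|t-s|^{1/2}\sum_q\big(q!c_q^2\,q^D(3/4)^q\big)^{1/2}
\le C|t-s|^{1/2}\|f\|_\rho .
\]
By Lemma \ref{bil} with $\beta=2$ and \eqref{ML}, the contribution of $\ell$ satisfies \eqref{max}.

It remains to treat $\xi_k=\int_k^{k+1}\varphi(U(s),V(s))ds$. The function
$\bar\rho=a^2|\rho_U|+b^2|\rho_V|$ lies in $L^d(\R)$, equals $\rho$ on $[-1,1]$, and is bounded away
from $1$ elsewhere. Thus $\int_\R\bar\rho^{\,q}\le C\tau_q$ for $q\ge d$, and \eqref{cov} gives
$\E[\xi_\cK^2]\le Cn\|f\|_\rho^2$ for every $\cK\subset\{0,\dots,n-1\}$. In view of \eqref{ML}, we only
have to find an integer $k_0$, independent of $f$ and $n$, such that
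\begin{equation}\label{goal}
\E\big[\cL((\xi_k)_{k\in\cK})^2\big]\le Cn\|f\|_\rho^2
\end{equation}
whenever $\cK$ is the intersection of $\{0,\dots,n-1\}$ with a residue class modulo $k_0$.

\subsection{Conditional weights}\label{s32}

For $x\in L^1([k,k+1])$, let
\[
[x]_k=\Big|\int_k^{k+1}x(s)ds\Big|+\int_k^{k+1}\Big|\int_k^tx(s)ds\Big|dt .
\]
An integration by parts shows that
\begin{equation}\label{module}
[xw]_k\le C\|w\|_{C^1([k,k+1])}[x]_k .
\end{equation}
Call a measurable family of functions $\psi=(\psi_s)$ \emph{admissible} if
$|\psi_s(u)|\le h(s)(1+|u|)^p$ for some $p$ and some locally integrable $h$. For such a family, set
\[
\xi_k(\psi)=\int_k^{k+1}\psi_s(U(s))ds,\qquad A_k(\psi)=[s\mapsto\psi_s(U(s))]_k,
\]
and let $N_k=\max_{0\le j\le3}\sup_{[k,k+1]}|U^{(j)}|$. For $s\in[k,k+1]$, the process
$U-\rho_U(\cdot-s)U(s)$ is independent of $U(s)$, and its $C^3$ norm on $[k,k+1]$ is at most $CN_k$. By
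Fernique's theorem we can thus fix $\lambda\in(0,1)$ such that
\begin{equation}\label{fernique}
\E\big[e^{4\lambda N_k^2}\,\big|\,U(s)=u\big]\le Ce^{u^2/4}\quad(s\in[k,k+1]),\qquad
\E\big[e^{4\lambda N_k^2}\big]\le C .
\end{equation}

We write $\bE$ and $\bP$ for integration with respect to $U$ only. Put $\varphi_s(u)=\varphi(u,V(s))$.
For almost every path of $V$ this family is admissible, and each $\varphi_s$ has rank at least $D$. For
$R\in\{1,2,4,\dots\}$ let $\varphi^R_s(u)=\varphi_s(u)\one_{\{|u|\le R\}}$, and define the
$V$-measurable weights
\[
B_k=\bE\Big[\sup_RA_k(\varphi^R)^2\,e^{(\lambda N_k^2-R^2)_+}\Big].
\]
Taking $R\ge N_k$ in the supremum, we see that $\bE[A_k(\varphi)^2]\le B_k$.

\begin{lemma}\label{lemB}
We have $\E[B_k]\le C\|f\|_\rho^2$.
\end{lemma}

\begin{proof}
For $h\in[0,1]$ let $K_h(u,u')=\E[\varphi(u,V(0))\varphi(u',V(h))]$. Since $\rho_V(h)\ge0$, a Hermite
expansion in the second variable of $\varphi$ shows that this kernel is positive semidefinite. Therefore
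$2|K_h(u,u')|\le K_h(u,u)+K_h(u',u')$. Put $g(u)=2\int_0^1K_h(u,u)dh\ge0$. For a Borel set $G\subset\R$
and $t\in[k,k+1]$, it follows that
\[
\E\Big[\Big(\int_k^t(\varphi_s\one_G)(U(s))ds\Big)^2\,\Big|\,U\Big]\le\int_k^{k+1}(g\one_G)(U(s))ds,
\]
and hence
\begin{equation}\label{g}
\E[A_k(\varphi\one_G)^2\,|\,U]\le4\int_k^{k+1}(g\one_G)(U(s))ds .
\end{equation}
Moreover, by \eqref{cov} with $\rho_U$ replaced by $1$, and by Lemma \ref{lemtheta},
\[
\int g\,d\gamma\le2\sum_qq!c_q^2\int_0^1(a^2+b^2\rho_V(h))^qdh\le C\|f\|_\rho^2 .
\]
Let $G_R=\{R<|u|\le R/\sqrt\lambda\}$. If $\lambda N_k^2\le R^2$, then
$\varphi^R=\varphi-\varphi\one_{G_R}$ along the path of $U$ on $[k,k+1]$. The supremum defining $B_k$ is
thus at most
\[
2A_k(\varphi)^2+2\sum_RA_k(\varphi\one_{G_R})^2+\sum_Re^{\lambda N_k^2-R^2}A_k(\varphi^R)^2 .
\]
The sets $G_R$ have bounded overlap, so by \eqref{g} the first two terms have expectation at most
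$C\int g\,d\gamma$. By \eqref{g} and \eqref{fernique}, the third has expectation at most
$C\sum_Re^{-R^2}\int_{|u|\le R}g(u)e^{u^2/4}\gamma(du)\le C\int g\,d\gamma$.
\end{proof}

We now restore the Hermite rank lost in the truncation. Let $p_s^R=\sum_{j<D}\beta_j(s)H_j$ be the
projection of $\varphi_s^R$ on the polynomials of degree less than $D$, and set $\psi^R=\varphi^R-p^R$.
Since $\varphi_s$ has rank at least $D$,
\[
j!\,\beta_j(s)=\bE\big[(\varphi_s^R-\varphi_s)(U(s))H_j(U(s))\big].
\]
By \eqref{module}, the Cauchy-Schwarz inequality and \eqref{fernique},
\[
[\beta_j]_k\le C\,\bE\big[(A_k(\varphi^R)+A_k(\varphi))(1+N_k)^D\one_{\{N_k>R\}}\big]
\le C\sqrt{B_k}\,e^{-\lambda R^2}.
\]
A second application of \eqref{module} yields
\begin{equation}\label{pR}
A_k(p^R)\le C(1+N_k)^D\sqrt{B_k}\,e^{-\lambda R^2}.
\end{equation}
For $0\le\eta\le1$ we have $\eta\lambda N_k^2\le\eta R^2+(\lambda N_k^2-R^2)_+$. Together with
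\eqref{pR}, this gives
\begin{equation}\label{psiR}
\bE\big[A_k(\psi^R)^2e^{\eta\lambda N_k^2}\big]\le CB_k\,e^{\eta R^2},\qquad 0\le\eta\le1 .
\end{equation}

\subsection{Proof of the maximal inequality}\label{s33}

Let $r_0$ and $C_0$ be the constants of Lemma \ref{lem4}. Choose $k_0$ so that $r(k)\le r_0$ and
$4C_0\sqrt{r(k)}\le\lambda^2/8$ for $|k|\ge k_0$. Fix $\cK$ as in \eqref{goal}, and a path of $V$ for
which $\varphi$ is admissible and $B=\sum_{k\in\cK}B_k<\infty$. We discard the indices with $B_k=0$, as
$\xi_k=0$ a.s.\ for them. We claim that
\begin{equation}\label{tail}
\bP\big(\cL((\xi_k)_{k\in\cK})>2x\big)\le C(B/x^2)^{3/2},\qquad x\ge\sqrt B .
\end{equation}
Integrating in $x$ gives $\bE[\cL((\xi_k)_{k\in\cK})^2]\le CB$, and then \eqref{goal} follows from Lemma
\ref{lemB}.

\medskip\noindent\textit{Truncation.}
Put $m_k=B_k/x^2$ and $m=\sum_{k\in\cK}m_k\le1$. Let $R_k$ be the smallest $R\in\{1,2,4,\dots\}$ such
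that $e^{-\lambda R^2}\le m_k$, and set $\zeta_k=\xi_k(\psi^{R_k})/x$. By \eqref{fernique} and
\eqref{pR},
\[
\bP(\exists k\in\cK:N_k>R_k)\le C\sum_km_k^4\le Cm^2,\qquad
\bE\Big[\Big(\sum_k|\xi_k(p^{R_k})|\Big)^2\Big]\le Cx^2m^2 .
\]
When $N_k\le R_k$, we have $\xi_k=x\zeta_k+\xi_k(p^{R_k})$. The probability in \eqref{tail} is therefore
at most $Cm^2+\bP(\cL(\zeta)\ge1)$. By Lemma \ref{bil}, it suffices to prove that, for disjoint
$I,J\subset\cK$,
\begin{equation}\label{mixed}
\bE[\zeta_I^2\zeta_J^2]\le C\mu^{3/2},\qquad\text{where }\mu=\sum_{k\in I\cup J}m_k\le1 .
\end{equation}

\medskip\noindent\textit{Proof of \eqref{mixed}.}
Expand the left-hand side into terms $\bE[\zeta_{k_1}\zeta_{k_2}\zeta_{k_3}\zeta_{k_4}]$. As $I$ and $J$
are disjoint, no index occurs more than twice, and Lemma \ref{lem4} applies. With its notation, write
$\pi(\cdot)=r(\cdot)^d$ and $\pi_k=r_k^d$. By \eqref{psiR} with $\eta=0$, a simple index $k$ contributes
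a factor $C\pi_km_k^{1/2}$. For a double index, we use \eqref{psiR} with $\eta=C_0\sqrt{r_k}/\lambda$.
The minimality of $R_k$ gives $e^{\eta R_k^2}\le e\,m_k^{-t}$, where $t=4\eta/\lambda\le1/8$. For
$y\ge0$,
\[
e^{ty}\le e+(ty)^{2d}e^{y/8}\le e+Ct^{2d}e^{y/4}.
\]
Taking $y=\log(1/m_k)$, we conclude that
\begin{equation}\label{four}
|\bE[\zeta_{k_1}\zeta_{k_2}\zeta_{k_3}\zeta_{k_4}]|\le
C\prod_{k\text{ simple}}\pi_km_k^{1/2}\prod_{k\text{ double}}\big(m_k+\pi_km_k^{3/4}\big).
\end{equation}
To sum these bounds, let $\mathcal T$ be a tree on $\{1,\dots,j\}$, and let $\theta_i>0$ have sum
$\theta\ge1$. Since $\pi$ is summable and $\prod_im_{l_i}^{\theta_i}\le\sum_im_{l_i}^\theta$,
\begin{equation}\label{tree}
\sum_{l_1,\dots,l_j\in I\cup J}\ \prod_im_{l_i}^{\theta_i}\prod_{\{i,i'\}\in\mathcal T}\pi(l_i-l_{i'})
\le C\sum_{l\in I\cup J}m_l^\theta\le C\mu^\theta .
\end{equation}
Now expand the product over double indices in \eqref{four}. In each resulting term, join every index $k$
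that carries a factor $\pi_k$ to an index $l\ne k$ with $\pi_k=\pi(k-l)$. There are boundedly many
possible graphs. Since all the factors $\pi(k-l)$ are at most one, we may keep only a spanning tree of
each connected component. An isolated vertex is a double index with the factor $m_k$, and every other
vertex carries a power of $m_k$ at least $1/2$. So \eqref{tree} applies to each component. The total
exponent is at least $2$ for four simple indices, $7/4$ for one double index, and $3/2$ for two double
indices. This proves \eqref{mixed}, and hence \eqref{max}.

\subsection{Convergence}

Let $\sigma^2<\infty$, and let $f_N=\sum_{q\le N}c_qH_q$, with limiting variance $\sigma_N^2$. Observe
that $T^{-1/2}\osc(T)$ is the modulus of continuity of $Z_{1/T}$ on $[0,1]$ at scale $1/T$, so tightness
always implies \eqref{O}. Also,
\begin{equation}\label{diff}
\sup_{t\le t_0}|Z_\e(t)-\widehat Z_\e(t)|\le\sqrt\e\,\osc(t_0/\e+1).
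\end{equation}
For the polynomial $f_N$, \cite[Theorem 1.1]{CNN} gives $Z_\e(f_N)\Rightarrow\sigma_NW$, and therefore
$\widehat Z_\e(f_N)\Rightarrow\sigma_NW$. By \eqref{max},
\[
\sup_{\e\le1}\E\Big[\sup_{t\le t_0}|\widehat Z_\e(f-f_N)(t)|^2\Big]\le C(t_0+1)\|f-f_N\|_\rho^2
\xrightarrow[N\to\infty]{}0 .
\]
Since $\sigma_N\to\sigma$, we obtain $\widehat Z_\e\Rightarrow\sigma W$ from \cite[Theorem 3.2]{Bil}. By
\eqref{var}, $\|Z_\e(t)-\widehat Z_\e(t)\|_2\le C\sqrt\e\|f\|_\rho$, which completes point 1. Now (b)
implies (a) by \eqref{diff}, and (a) implies (c) by \eqref{var}.

\subsection{Necessity}

Assume (c), with $p\le2$ without loss of generality. We already know that \eqref{O} holds, so we have to
show that $\sum s_q^2<\infty$, where $s_q=(q!c_q^2\int_\R\rho^q)^{1/2}$. By Lemma \ref{lemnorm} and
\eqref{hyp},
\[
s_q=\lim_{\e\to0}\|J_qZ_\e(1)\|_2\le C(p-1)^{-q/2}.
\]
Hence $t^*=\limsup q^{-1}\log(1+s_q)$ is finite. Let $t>t^*$ and $m\ge0$. By \eqref{equiv}, the function
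$h=\sum q^me^{-qt}c_qH_q$ belongs to $L^2(\gamma)$. Comparing chaos projections, we see that
$Z_\e(h)(1)=(-L)^mP_tZ_\e(1)$. This variable converges in law to a centered Gaussian variable with
variance $\sum q^{2m}e^{-2qt}s_q^2$. Fatou's lemma and \eqref{stein} give
\begin{equation}\label{boot}
\Big(\sum_qq^{2m}e^{-2qt}s_q^2\Big)^{1/2}\le C(Km/t)^m,
\end{equation}
with $C$ independent of $m$ and $t$. Keeping the $q$th term and choosing $m=\lfloor qt/(eK)\rfloor$, we
get $s_q\le Ce^{qt-m}$. So $t^*\le t(1-1/(eK))$ for every $t>t^*$, which forces $t^*=0$. Finally,
\eqref{boot} with $m=0$ and $t\to0$ yields $\sigma^2<\infty$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $M(f)=\sup_{t\le1}|S_t(f)|$. By stationarity, $\PP(\osc(n)>3x)\le n\PP(M(f)>x)$. Thus \eqref{O}
holds as soon as
\begin{equation}\label{weak}
\lim_{x\to\infty}x^2\,\PP(M(f)>x)=0 .
\end{equation}

\subsection{Proof of points 1, 2 and 3}

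In point 1, both $M(f)$ and $S_1(f)$ are square-integrable. This gives \eqref{weak} and, by Lemma
\ref{lemnorm}, $\sigma^2<\infty$, so Theorem \ref{thm1} applies. Point 2 reduces to point 1, because
$S_1(f)\in L^2(\Omega)$ and $|f|=f+2f^-=2f^+-f$.

For point 3, let $g_0=|f|\one_{\{|f|<e\}}$ and $g_j=|f|\one_{\{2^{j-1}\le\log|f|<2^j\}}$ for $j\ge1$. By
\eqref{orlicz}, the sequence $a_j=2^{-j/(2\alpha)}\|g_j\|_2$ is square-summable. Markov's inequality
gives $\gamma(g_j\ne0)\le Ce^{-2^{j-1}}$. For $i\le j$, \eqref{hyp2} then yields
\[
\E[S_1(g_i)S_1(g_j)]\le C\|g_i\|_2\|g_j\|_2\int_0^1e^{-c2^jh^\alpha}dh\le C\,2^{-(j-i)/(2\alpha)}a_ia_j .
\]
Summing, we get $\E[S_1(|f|)^2]\le C\sum a_j^2<\infty$, and point 1 applies. The remark on $\alpha=2$ is
contained in \eqref{nondeg}.

\subsection{Proof of point 4}\label{s42}

After slowing down time, we may assume that $\rho\ge1/2$ on $[0,1]$. Write
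$\|F\|_{2,\infty}^2=\sup_xx^2\PP(|F|>x)$. We will show that, for polynomials $f$,
\begin{equation}\label{weak2}
\|M(f)\|_{2,\infty}\le C\|f\|_\rho .
\end{equation}
By Lemma \ref{lemnorm}, applied to finitely many times at once, and by the continuity of $S$, this
extends to all $f\in\cE$. Applied to $f-f_N$, it gives \eqref{weak}, since $M(f_N)\in L^2(\Omega)$.

For $j\ge2$, let $v_j=2^{-\alpha j}$ and
\[
\Delta_j=\{(t,s)\in[0,1]^2:\ 2^jt\in\mathbb Z,\ 2^{-j}\le s-t\le2^{2-j}\},\qquad
\Xi=\sum_{j\ge2}2^{1-j}\sup_{(t,s)\in\Delta_j}\big|\E[f(Y(s))|\cF_t]\big| .
\]
If $0\le t<s\le1$ and $2^{1-j}<s-t\le2^{2-j}$, then $t_j=2^{-j}\lceil2^jt\rceil$ satisfies $t_j\ge t$ and
$(t_j,s)\in\Delta_j$. Conditioning $f(Y(s))$ first on $\cF_{t_j}$, we obtain
\begin{equation}\label{mart}
|S_t|=\big|\E[S_1|\cF_t]-\E[S_1-S_t|\cF_t]\big|\le\E\big[|S_1|+\Xi\,\big|\,\cF_t\big].
\end{equation}
For $F\ge0$, let $F^*$ be the supremum of $\E[F|\cF_t]$ over rational $t$. Doob's inequality gives
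$x\PP(F^*>x)\le\E[F;F^*>x]\le2\|F\|_{2,\infty}\PP(F^*>x)^{1/2}$, that is,
$\|F^*\|_{2,\infty}\le2\|F\|_{2,\infty}$. So it is enough to prove that
$\|\Xi\|_{2,\infty}\le C\|f\|_\rho$.

For $(t,s)\in\Delta_j$, write $\E[Y(s)|\cF_t]=\varrho\,G_{t,s}$, with $G_{t,s}$ standard Gaussian and
$\varrho=\varrho_{t,s}\ge\rho(s-t)\ge1/2$. We use versions that are continuous in $s$, and set
$G_j^*=\sup_{\Delta_j}|G_{t,s}|$. By \eqref{lnd}, $cv_j\le1-\varrho\le Cv_j$. Since
$\E[f(Y(s))|\cF_t]=\sum c_q\varrho^qH_q(G_{t,s})$, the Cauchy-Schwarz inequality and Mehler's formula give
\[
\big|\E[f(Y(s))|\cF_t]\big|^2\le\Big(\sum_qq!c_q^2\varrho^q\Big)\frac1{\sqrt{1-\varrho^2}}
\exp\Big(\frac{\varrho}{1+\varrho}G_{t,s}^2\Big).
\]
The first part of \eqref{lnd} implies $\sum_j2^{-j}e^{-cqv_j}\le C(1+q)^{-1/\alpha}\le C\tau_q$. Put
$\delta=(1-\alpha/2)\log2>0$. The Cauchy-Schwarz inequality in $j$ now yields, for some $c\in(0,1/2)$,
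\[
\Xi^2\le C\|f\|_\rho^2\,\Sigma,\qquad
\Sigma=\sum_{j\ge2}e^{-\delta j}\exp\big((\tfrac12-cv_j)(G_j^*)^2\big).
\]
Let $x\ge1$ and $\Phi(x)=x^{1-2/\alpha}e^{x^2/2}$, and let $J$ be the integer with
$2^J\le x^{2/\alpha}<2^{J+1}$. By Lemma \ref{lemtail}, outside an event of probability at most
$C/\Phi(x)$ we have $(G_j^*)^2\le x^2+\delta|j-J|$ for all $j$. In that case
\[
\Sigma\le e^{x^2/2-\delta J}\sum_{i\in\mathbb Z}\exp\big(-\delta i+\tfrac12\delta|i|-c2^{-\alpha i}\big)
\le C\Phi(x).
\]
As $\Phi$ is continuous and tends to infinity, $\sup_yy\,\PP(\Sigma>y)<\infty$. This proves
\eqref{weak2}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

For large $u$, let $I_u=[u,u+1/u]$, so that $\gamma(I_u)\asymp u^{-1}e^{-u^2/2}$. Given a bounded
function $\kappa$ supported in $[0,1]$, set
\[
g_{\kappa,u}(x)=u^{1/2+1/\alpha}e^{u^2/4}\,\kappa(u(x-u)).
\]
For fixed $\kappa$, both $\|g_{\kappa,u}\|_{3/2}$ and $\int_{I_u}\Psi(2|g_{\kappa,u}|)d\gamma$ tend to $0$
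as $u\to\infty$. Hence, for any sequence $(\kappa_j)$ and any $(u_j)$ increasing fast enough,
$g=\sum_jg_{\kappa_j,u_j}$ belongs to $L^{3/2}(\gamma)$ and $\int\Psi(2|g|)d\gamma<\infty$. We take
$f=g-Q$, where the polynomial $Q$ is the sum of the Hermite terms of $g$ of order less than $d$. Then
$f\in\cE$ has rank at least $d$, and $\Psi(|f|)\le\Psi(2|g|)+\Psi(2|Q|)$ is integrable.

\subsection{Infinite variance}

Take $\kappa_j=\kappa=\one_{[0,1]}$. Given $Y(0)=x\in I_u$, the variable $Y(h)-x$ is Gaussian with mean
$O(uh^\alpha)$ and variance $O(h^\alpha)$. If $x$ lies in the middle third of $I_u$ and
$h\le cu^{-2/\alpha}$ with $c$ small, then $Y(h)\in I_u$ with conditional probability at least $1/2$.
Therefore $\E[S_1(\one_{I_u})^2]\ge cu^{-2/\alpha}\gamma(I_u)$, that is, $\E[S_1(g_{\kappa,u})^2]\ge c$.
All terms being nonnegative, $\E[S_1(g)^2]=\infty$. By Lemma \ref{lemnorm}, $\sigma^2=\infty$.

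\subsection{Failure of tightness}

Let $\alpha=2$. The spectral measure then has a finite second moment, which a change of time makes equal
to one. Thus $1-\rho(h)\sim h^2/2$ at $0$ and $1-\rho(h)\le h^2/2$. In particular $\rho\ge1/2$ on
$[0,1]$. We take $\kappa(x)=e^{x/2}F'(x)$, where $F\in C_c^\infty((0,1))$ is nondecreasing on $[0,1/2]$
and $F(1/2)=1$. The constants below do not depend on $F$.

\medskip\noindent\textit{The variance can be made small.}
The density of $(Y(0),Y(h))$ is
\[
p_h(x,y)=\frac1{2\pi\sqrt{1-\rho(h)^2}}
\exp\Big(-\frac{(x+y)^2}8-\frac{(x+y)^2(1-\rho(h))}{8(1+\rho(h))}-\frac{(x-y)^2}{4(1-\rho(h))}\Big).
\]
Since $\|g_{\kappa,u}\|_\rho^2=\int_0^1\E[g_{\kappa,u}(Y(0))g_{\kappa,u}(Y(h))]dh$, we have
\[
\|g_{\kappa,u}\|_\rho^2=\int_0^u\!\!\int_{[0,1]^2}\kappa(x)\kappa(y)\,
\frac{e^{u^2/2}}u\,p_{s/u}\Big(u+\frac xu,u+\frac yu\Big)dxdyds .
\]
The factor multiplying $\kappa(x)\kappa(y)$ is at most $Cs^{-1}\exp(-cs^2-c(x-y)^2/s^2)$, which is
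integrable. By dominated convergence and Plancherel's formula,
\[
\lim_{u\to\infty}\|g_{\kappa,u}\|_\rho^2=\int_0^\infty\frac{e^{-s^2/8}}{2\pi s}
\iint F'(x)F'(y)e^{-\frac{(x-y)^2}{2s^2}}dxdyds\le C\int_\R|\omega||\widehat F(\omega)|^2d\omega .
\]
Let $F_0\in C_c^\infty((-1,1))$ be nondecreasing on $[-1,0]$ with $F_0(0)=1$, and take
$F(x)=\frac1n\sum_{i=1}^nF_0(2^i(x-\frac12))$. Then
$|\widehat F(\omega)|\le Cn^{-1}\min(1,|\omega|^{-1},2^n\omega^{-2})$, and the last integral is at most
$C/n$. We can therefore choose $\kappa_j$ so that $\|g_{\kappa_j,u}\|_\rho\le2^{-j}$ for all large $u$.
With $(u_j)$ increasing fast enough, $\|f\|_\rho<\infty$. So $\sigma^2<\infty$, and the f.d.d.\ converge
by Theorem \ref{thm1}.

\medskip\noindent\textit{The oscillation stays large.}
We use the parabolic shape of high excursions, which goes back to \cite{KS}. Take a continuous version
of $Y$. Let $E_t$ be the event that the path $y(s)=u(Y(t+s/u)-u)$, $s\in[0,1]$, satisfies
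\[
y(0)\in[-1,0],\qquad\|y\|_\infty<5,\qquad\max_{v\le1}\int_0^v\kappa(y(s))ds>\frac15 .
\]
Given $y(0)=w$, the process $y$ is Gaussian. As $u\to\infty$, its mean tends uniformly to $w-s^2/2$, its
covariance tends to $ss'$, and its increments have variance at most $|s-s'|^2$. It thus converges in law
in $C([0,1])$ to $w+Gs-s^2/2$, with $G$ standard Gaussian. If $w\in[-1,0]$ and $3<G<4$, this parabola
stays in $(-5,5)$ and crosses $[0,1/2]$ with a slope between $2$ and $4$. The integral of $\kappa$ along
it, up to the end of this crossing, is at least $1/4$. Put $T=e^{u^2/2}$. By the portmanteau theorem and
Fatou's lemma, $\PP(E_t)\ge c/(uT)$ for $u$ large enough, depending on $F$.

Let $X=\int_0^T\one_{E_t}dt$. Then $\E X\ge c/u$, and $X\le S_T(h)$ with $h=\one_{[u-1/u,\infty)}$. We
have $\int h\,d\gamma\le C/(uT)$, and \eqref{hyp2} gives $\|h\|_\rho^2\le C/(u^2T)$. The Hermite
coefficients of $h$ of orders $1,\dots,d-1$ are $O(u^d/T)$, and $\int_0^T|\rho|\le CT^{1-1/d}$. Treating
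separately the order $0$, the orders $1,\dots,d-1$, and the remaining ones by \eqref{var}, we find
\[
\E[X^2]\le\E[S_T(h)^2]\le C\big(u^{-2}+u^{2d}T^{-1/d}+T\|h\|_\rho^2\big)\le Cu^{-2}.
\]
Hence $\PP(X>0)\ge(\E X)^2/\E[X^2]\ge c$.

Apply this with $(\kappa,u)=(\kappa_j,u_j)$ and $T_j=e^{u_j^2/2}$. On $E_t$, the process
$S(g_{\kappa_j,u_j})$ has an increment larger than $\sqrt{T_j}/5$ inside $[t,t+1/u_j]$. On this time
interval the other terms of $g$ vanish, and $Q$ contributes $O(u_j^d)$. Consequently
$\PP(\osc(T_j+1)\ge\sqrt{T_j}/6)\ge c$ for all large $j$. So \eqref{O} fails, and $(Z_\e)$ is not tight.
\qed

\section{Technical lemmas}\label{sec6}

\subsection{Lemmas for Theorem \ref{thm1}}

We keep the notation of Sections \ref{s31} and \ref{s32}. The first lemma says that freezing the smooth
component does not change the order of magnitude of $\tau_q$.

\begin{lemma}\label{lemtheta}
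For all $q\ge1$, $\int_0^1(a^2+b^2\rho_V(h))^qdh\le C\tau_q$.
\end{lemma}

\begin{proof}
Let $\theta=a^2+b^2\rho_V=\rho+a^2(1-\rho_U)$ and $\tilde\theta=\rho+\frac{10}9a^2(1-\rho_U)$. The
function $\tilde\theta$ is the Fourier transform of the probability measure
$(1-\frac{10}9\chi)\nu+\frac{10}9a^2\delta_0$, and $1\ge\tilde\theta\ge\theta\ge1/2$ on $\R$. On $[0,1]$
we have $1-\rho_U(h)\asymp h^2$ and $\rho\ge1/2$, so that
\[
\theta(h)\le\tilde\theta(h)e^{-ch^2},\qquad\tilde\theta(h)\le\rho(h)e^{Ch^2}.
\]
Let $\delta=q^{-1/2}$ and $w(h)=(1-|h|/\delta)_+$. Both $w$ and $\tilde\theta^q$ are nonnegative and
positive definite. Hence, for every $x$,
\[
\int_x^{x+\delta}\tilde\theta^q\le2\int_\R w(h-x-\delta/2)\tilde\theta(h)^qdh\le2\int_\R w\,\tilde\theta^q
\le4\int_0^\delta\tilde\theta^q\le C\tau_q .
\]
It follows that
$\int_0^1\theta^q\le\sum_{j\ge0}e^{-cj^2}\int_{j\delta}^{(j+1)\delta}\tilde\theta^q\le C\tau_q$.
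\end{proof}

The second lemma concerns $U$ alone. Let $k_1,\dots,k_4$ be nonnegative integers, no value being taken
more than twice. Call a value $k$ \emph{simple} or \emph{double} according to its multiplicity, and put
$r_k=\max\{r(k-k_i):k_i\ne k\}$, with $r$ as in \eqref{r}.

\begin{lemma}\label{lem4}
There are constants $r_0\in(0,1)$, $C_0$ and $C$, depending only on $\rho_U$ and $D$, with the following
property. Let $\psi$ be a deterministic admissible family such that each $\psi_s$ has Hermite rank at
least $D$. If all the $r_k$ are at most $r_0$, then
\[
\Big|\bE\prod_{i=1}^4\xi_{k_i}(\psi)\Big|\le C\prod_{k\text{ simple}}r_k^{D/4}\,\bE[A_k(\psi)^2]^{1/2}
\prod_{k\text{ double}}\bE\big[A_k(\psi)^2e^{C_0\sqrt{r_k}N_k^2}\big].
\]
\end{lemma}

\begin{proof}
\textit{Step 1: a change of measure.}
For $\mathbf s\in\prod_i[k_i,k_i+1]$ we define a Gaussian vector $X(\mathbf s)\in\R^4$. If $k_i$ is
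simple, $X_i=U(s_i)$. If $k_i=k_j$ with $i<j$, we set $h=s_j-s_i$ and
\[
X_i=\frac{U(s_i)+U(s_j)}{\sqrt{2+2\rho_U(h)}},\qquad
X_j=\Big(\frac{2-2\rho_U(h)}{h^2}\Big)^{-1/2}\int_0^1U'(s_i+th)dt .
\]
These two variables are independent and standard, and $U(s_i),U(s_j)$ are linear combinations of them.
The normalizing factors are smooth on $[-1,1]$, including at $h=0$. For $\mathcal A\subset\{1,\dots,4\}$,
let $\partial_{\mathcal A}=\prod_{i\in\mathcal A}\partial_{s_i}$. The covariance matrix of $X(\mathbf s)$
is $I+\Gamma(\mathbf s)$, where $\Gamma_{ij}=0$ if $k_i=k_j$, and
\begin{equation}\label{der}
|\partial_{\mathcal A}X_i|\le CN_{k_i},\qquad|\partial_{\mathcal A}\Gamma_{ij}|\le Cr(k_i-k_j).
\end{equation}
For $r_0$ small, the law of $X(\mathbf s)$ has density $\Lambda(\cdot,\Gamma(\mathbf s))$ with respect to
$\gamma^{\otimes4}$, where
\[
\Lambda(w,\Gamma)=\det(I+\Gamma)^{-1/2}\exp\big(\tfrac12w^{T}\Gamma(I+\Gamma)^{-1}w\big).
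\]
Let $\epsilon_i=r_{k_i}^{1/4}$. Attach to each $i$ with $k_i$ simple a complex variable $z_i$,
$|z_i|\le1/\epsilon_i$, and put $z_i=1$ for the other $i$. Write $Z=\mathrm{diag}(z_i)$ and
$E=\mathrm{diag}(\epsilon_i)$. Since $r(k_i-k_j)\le\epsilon_i^2\epsilon_j^2$ when $k_i\ne k_j$, we have
$Z\Gamma Z=E\Theta E$, where all the $\partial_{\mathcal A}\Theta$ are bounded by a constant. Let
$u_i(\mathbf s,\cdot)$ be the linear form such that $U(s_i)=u_i(\mathbf s,X(\mathbf s))$, and define
\[
\Phi(z)=\int\!\!\int\prod_{i=1}^4\psi_{s_i}(u_i(\mathbf s,w))\,\Lambda(w,Z\Gamma(\mathbf s)Z)\,
\gamma^{\otimes4}(dw)\,d\mathbf s .
\]
For $r_0$ small, $|\Lambda(w,Z\Gamma Z)|\le Ce^{|w|^2/4}$ on a neighborhood of the polydisc, so $\Phi$ is
holomorphic there. The moment to be estimated is $\Phi(1,\dots,1)$. (If there is no simple value, $\Phi$
is just this number.)

\medskip\noindent\textit{Step 2: a uniform bound.}
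Let $\tilde U$ be given by independent copies of $U$ on the distinct intervals $[k_i,k_i+1]$, and use
tildes for the quantities built from it. For every $\mathbf s$, the vector $\tilde X(\mathbf s)$ has law
$\gamma^{\otimes4}$. Therefore
\[
\Phi(z)=\bE\int\prod_{i=1}^4\psi_{s_i}(\tilde U(s_i))\,G(\mathbf s)\,d\mathbf s,\qquad
G=\Lambda(\tilde X,E\Theta E).
\]
We have
\[
G=\det(I+E^2\Theta)^{-1/2}\exp\big(\tfrac12(E\tilde X)^{T}\Theta(I+E^2\Theta)^{-1}E\tilde X\big).
\]
Let $Q=\sum_k\sqrt{r_k}\,\tilde N_k^2$, the sum being over the distinct values. By \eqref{der},
$|\partial_{\mathcal A}(E\tilde X)|^2\le CQ$ for all $\mathcal A$. Hence
$|\partial_{\mathcal A}G|\le C(1+Q)^4e^{CQ}\le Ce^{C_0Q}$, where $C_0$ does not depend on $r_0$ once
$r_0$ is small. We integrate by parts once in each $s_i$ and then use independence:
\[
|\Phi(z)|\le\bE\Big[\prod_{i=1}^4\tilde A_{k_i}(\psi)\max_{\mathcal A}\|\partial_{\mathcal A}G\|_\infty\Big]
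\le C\prod_{k\text{ simple}}\bE\big[A_k(\psi)e^{C_0\sqrt{r_k}N_k^2}\big]
\prod_{k\text{ double}}\bE\big[A_k(\psi)^2e^{C_0\sqrt{r_k}N_k^2}\big].
\]
Decrease $r_0$ so that $C_0\sqrt{r_0}\le\lambda$. By \eqref{fernique}, each simple factor is then at most
$C\,\bE[A_k(\psi)^2]^{1/2}$.

\medskip\noindent\textit{Step 3: the gain from the Hermite rank.}
Let $k_i$ be simple. The identity $Z\Gamma Z(I+Z\Gamma Z)^{-1}=Z\Gamma(I+Z^2\Gamma)^{-1}Z$ shows that
$\Lambda(w,Z\Gamma Z)$ depends on $(z_i,w_i)$ as a holomorphic function of $(z_i,z_iw_i)$. Its $j$th
derivative in $z_i$ at $z_i=0$ is thus a polynomial of degree at most $j$ in $w_i$. The only other factor
in the definition of $\Phi$ that involves $w_i$ is $\psi_{s_i}(w_i)$, which is orthogonal to such
polynomials for $j<D$. So $\Phi$ is divisible by $z_i^D$ for each such $i$. The maximum principle, applied
to the quotient, gives $|\Phi(1,\dots,1)|\le\prod_{k\text{ simple}}r_k^{D/4}\sup|\Phi|$, and Step 2
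concludes the proof.
\end{proof}

\subsection{A lemma for Theorem \ref{thm2}}

The following bound is of the type introduced by Pickands \cite{Pic}. We need it to be uniform in $j$.

\begin{lemma}\label{lemtail}
In the setting of Section \ref{s42}, $\PP(G_j^*>y)\le Cy^{2/\alpha-1}e^{-y^2/2}$ for all $j\ge2$ and
$y\ge1$.
\end{lemma}

\begin{proof}
Equip $\Delta_j$ with the $L^2(\Omega)$ distance between the variables $G_{t,s}$. Conditional expectation
is a contraction and $\varrho\ge1/2$, so
\[
\|G_{t,s}-G_{t,s'}\|_2\le C|s-s'|^{\alpha/2},\qquad
\|G_{t,s}-Y(s)\|_2=\sqrt{2-2\varrho}\le C2^{-\alpha j/2}.
\]
The part of $\Delta_j$ where $s$ lies in a given interval of length $h$ is therefore a union of at most
four sets of diameter at most $Ch^{\alpha/2}$. Indeed, if $h\ge2^{-j}$ we use the second bound, and
otherwise at most four values of $t$ occur and we use the first. Consequently $\Delta_j$ splits into at
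most $Cy^{2/\alpha}$ cells of diameter at most $C/y$, each of which is covered by $C(\eta y)^{-2/\alpha}$
balls of radius $\eta$ for every $\eta\le1/y$.

In a given cell, pick one variable $G_0$ and write every other one as $G=\E[GG_0]G_0+G^\perp$. The variable
$\zeta=y\sup|G^\perp|$ is independent of $G_0$. By Dudley's entropy bound and Gaussian concentration,
$\E[e^{2\zeta}]\le C$. The logarithmic derivative of the Gaussian tail is at most $2y$ in modulus on
$(-\infty,y]$. Hence the supremum over the cell satisfies
\[
\PP(\sup|G|>y)\le2\,\PP(G_0>y-\zeta/y)\le2\,\E[e^{2\zeta}]\,\PP(G_0>y)\le Cy^{-1}e^{-y^2/2}.
\]
It remains to sum over the cells.
\end{proof}

\end{document}
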